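\documentclass[twocolumn,prd,aps,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\begin{document}

\title{Optimal Directional Antisymmetry of Statistically Homogeneous Primordial Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest directional antisymmetry compatible with statistical homogeneity is determined, and Gaussian models are constructed that reach it. If all observers share one curvature field, whose dimensionless spectrum varies arbitrarily within a factor $\gamma$, the maximum fractional excess of odd over even power in a smooth band around multipole $L$ is asymptotically $4(\gamma-1)/\pi L^2$. A second sharp bound requires no assumption about the spectrum. If perturbations are defined in relation to each observer, exact antisymmetry can hold around every world line at once, with any power spectrum. A sharp inequality relates the asymmetry $A$ to the correlation $\rho$ of an observer's sky with a shared field. For large $L$ and $\rho\ge 1/\sqrt2$ it becomes $A\le 2\rho\sqrt{1-\rho^2}$. A local counterpart is derived for three-dimensional surveys. It is also shown that no nontrivial shared field in flat space has exact antisymmetry on even one sphere, or the proposed ``causal shadow'' on all spheres.
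\end{abstract}

\maketitle

\section{Introduction}

On large angular scales, the cosmic microwave background (CMB) has somewhat more power in odd multipoles than in even ones\cite{Land,Kim,Planck16}. In standard inflation this is an accident of our location.

Hogan\cite{Hogan19} proposed that it is instead a property of every sky. In his ``spooky'' scenario the inflationary horizon is a coherent quantum system, and leaves curvature perturbations with power $\Delta_S^2\approx Ht_P$, where $H$ is the inflationary expansion rate and $t_P$ the Planck time. These perturbations were argued to have three properties: they are statistically homogeneous and isotropic; they are odd under reflection through any observer; and different observers agree on differences of curvature between world lines. Realizations were written down for one observer at a time. Later work allowed partial antisymmetry and proposed further universal symmetries, in particular a vanishing angular correlation at and around $90^\circ$\cite{Hogan20,Hogan23,Hogan24}.

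The question answered here is a quantitative one: {\it how antisymmetric can homogeneous perturbations be, for a given degree of agreement among observers?}

The three properties cannot all hold exactly. The first two can, and an explicit model is given that has them for all observers simultaneously, with any spectrum. If the first and third are kept instead, the asymmetry near multipole $L$ falls as $L^{-2}$ for every spectrum of bounded contrast, with a best coefficient that is computed below. The main result, Eq.~(\ref{main}), joins these two cases by a single sharp inequality.

The bounds use only second moments, so they apply to non-Gaussian perturbations and do not depend on how the perturbations were generated. The models are likewise kinematic. No quantum dynamics of the horizon is derived, and the estimate $\Delta_S^2\approx Ht_P$ is neither used nor tested.

\section{Relational perturbations}

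\subsection{Homogeneous families of maps}

A spatially flat background is assumed unless stated otherwise. An observer at comoving position $\vec x$ assigns a real perturbation $\Delta_{\vec x}(\vec y)$ to the world line at $\vec y$. The family of maps is homogeneous and isotropic if its joint distribution is unchanged when the same translation or rotation acts on all $\vec x$ and $\vec y$. The observer's sky at radius $R$ has harmonic coefficients $a_{\ell m}$ and mean power
\begin{equation}
C_\ell=\frac{1}{2\ell+1}\sum_m\langle|a_{\ell m}|^2\rangle .
\end{equation}

The perturbations will be called {\it shared} if every $\Delta_{\vec x}$ equals one field $\Phi$, up to a constant that may depend on $\vec x$. This is the agreement required in ref.~\cite{Hogan19}. Indeed, suppose that each map covers a ball around its observer, and that overlapping maps differ by a constant. Since space is simply connected, the maps join into a single $\Phi$, and homogeneity of the family makes the increments of $\Phi$ homogeneous.

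For a mean-square continuous field with homogeneous increments, the spectral theorem\cite{Yaglom} gives a positive measure $\mu$ on $k>0$ such that $\langle[\Phi(\vec y+\vec r)-\Phi(\vec y)]^2\rangle$, averaged over the direction of $\vec r$, equals $2\int[1-j_0(kr)]d\mu$ plus a multiple of $r^2$. The last term is a uniform gradient and affects only the dipole. The sum over $m$ performs the directional average, so
\begin{equation}\label{cl}
C_\ell=4\pi\int j_\ell^2(kR)\,d\mu(k),\qquad \ell\ge2,
\end{equation}
without any assumption of isotropy or Gaussianity. For a continuous spectrum, $d\mu=\Delta_S^2(k)\,dk/k$. Conversely, every $\mu$ is realized by an isotropic Gaussian field. Spectra with divergent total variance, such as the scale-invariant one, are included in the usual way, by removing a cutoff in Eq.~(\ref{cl}).

\subsection{Precedents}

Kim and Naselsky\cite{Kim} observed that if the spectrum is featureless, a primordial odd-parity preference requires mainly imaginary Fourier amplitudes, which singles out our position. They left open the possibility that oscillating features in a homogeneous spectrum could have the same effect\cite{Kim,Kim2}. The bounds below cover all such features.

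Separate spectra for odd and even multipoles appear in direct-sum inflation\cite{GK} and in models with parity-dependent infrared cutoffs\cite{MS}. Copi {\it et al.}\cite{Copi} found in wavelet models that removing distant spatial correlations does not generally remove large-angle correlations once the monopole and dipole are subtracted. An exact obstruction of this kind is given in Eq.~(\ref{ninety}). I am not aware of an earlier determination of the maximum asymmetry, or of its dependence on agreement among observers.

\subsection{Point-reflection model}

Let $\Phi$ be a homogeneous, isotropic Gaussian field with zero mean and correlation function $\xi$. For constants $\alpha$ and $\beta$, define the maps of all observers together by
\begin{equation}\label{model}
\Delta_{\vec x}(\vec x+\vec r)=\cos\alpha\,\Phi(\beta\vec x+\vec r)-\sin\alpha\,\Phi(\beta\vec x-\vec r).
\end{equation}
A motion $\vec x\to O\vec x+\vec a$, $\vec r\to O\vec r$ replaces $\Phi(\vec y)$ by $\Phi(O\vec y+\beta\vec a)$, which has the same distribution. The family is therefore Gaussian, homogeneous and isotropic.

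Each observer finds the covariance
\begin{equation}
\xi(|\vec r-\vec r\,'|)-\sin2\alpha\;\xi(|\vec r+\vec r\,'|),
\end{equation}
the standard one plus an antipodal term. Reflection multiplies $a_{\ell m}$ by $(-1)^\ell$, so on every sphere
\begin{equation}\label{modelcl}
C_\ell=[1-(-1)^\ell\sin2\alpha]\,C_\ell^\Phi .
\end{equation}
{\it For $\alpha=\pi/4$, in every realization, the map of every observer is exactly odd and vanishes on that observer's world line.} The spectrum of $\Phi$ is arbitrary, and may be set to $Ht_P$.

The angle $\alpha$ can also depend on $k$, if $\cos\alpha$ and $\sin\alpha$ are read as isotropic filters. The bracket in Eq.~(\ref{modelcl}) then moves inside the $k$ integral. Any pair of nonnegative spectra for odd and even multipoles, such as those of refs.~\cite{GK,MS}, thus has a realization with no preferred observer.

For $0<\alpha\le\pi/4$ these maps are not shared. It is shown below that their disagreement is the least possible: $\beta=1$ is optimal for agreement with a common field, and $\beta=\cos2\alpha$ for agreement between neighbors.

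\section{Limits on antisymmetry}

\subsection{Band measure of asymmetry}

A sharp cut in $\ell$ gives an apparent asymmetry that depends on the parity of the last multipole kept, so a smooth band is needed. For an integer $n\ge12$, define
\begin{align}
b_\ell&=\prod_{i=1}^{\ell}\frac{n-i}{n+i},\\
w_\ell&=\frac{2(\ell-1)\ell(\ell+1)(\ell+2)}{(n-1)(n-2)}\,b_\ell .\label{window}
\end{align}
The weights $w_\ell$ are positive for $2\le\ell<n$ and zero otherwise, so the unmeasured monopole and dipole drop out. For large $n$ they approach $2(\ell^2/n)^2e^{-\ell^2/n}$, which peaks at
\begin{equation}
L\equiv\sqrt{2n}.
\end{equation}
The band power, the odd excess and the asymmetry are
\begin{align}
T_n&=\frac1{4\pi}\sum_\ell(2\ell+1)w_\ell C_\ell,\\
U_n&=\frac1{4\pi}\sum_\ell(-1)^{\ell+1}(2\ell+1)w_\ell C_\ell,\\
A_n&=U_n/T_n .\label{asym}
\end{align}
Exact antisymmetry means $A_n=1$.

A shared field with constant $\Delta_S^2=P_0$ has $C_\ell=2\pi P_0/\ell(\ell+1)$. The sums are evaluated in the Appendix:
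\begin{equation}\label{flat}
T_n=P_0,\qquad U_n=-\frac{2P_0}{(n-1)(n-2)} .
\end{equation}

\subsection{Response to a single wavenumber}

Write $s=kR$. For a shared field, Eq.~(\ref{cl}) gives $T_n=\int G_n\,d\mu$ and $U_n=\int K_n\,d\mu$, where
\begin{align}
G_n(s)&=\sum_\ell(2\ell+1)w_\ell\,j_\ell^2(s),\\
K_n(s)&=\sum_\ell(-1)^{\ell+1}(2\ell+1)w_\ell\,j_\ell^2(s).
\end{align}
The following estimates are proved in the Appendix. For all $s>0$ and $n\ge12$,
\begin{align}
|K_n(s)|&\le G_n(s)\le 6n/s^2,\label{large}\\
|K_n(s)|&\le\min\{3s,\ 16s^4/15\}/n^2 .\label{small}
\end{align}
As $n\to\infty$, uniformly for $v=s/n$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{limit}
nK_n(s)=\frac{2v\,\sin(2s-3\arctan v)}{(1+v^2)^{3/2}}+o(1).
\end{equation}

These estimates show a separation of scales. For a nearly scale-invariant spectrum, the power near multipole $L$ comes from $kR\sim L$. An odd excess can be built up efficiently only from $kR\sim L^2$, and those modes supply a fraction of order $L^{-2}$ of the band power.

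\subsection{Shared fields}

\subsubsection{Spectra of bounded contrast}

Let $a_n(\gamma)$ be the supremum of $A_n$ over shared fields whose spectrum obeys
\begin{equation}\label{class}
P_0\le\Delta_S^2(k)\le\gamma P_0
\end{equation}
for some $P_0>0$. No smoothness is required, and features may be tuned to the radius $R$. {\it The maximum asymmetry satisfies}
\begin{equation}\label{sharp}
a_n(\gamma)\le\frac{3(\gamma-1)}{n},\qquad
\lim_{n\to\infty}n\,a_n(\gamma)=\frac{2(\gamma-1)}{\pi}.
\end{equation}

To show this, let $J_n=\int\max(K_n,0)\,ds/s$. By Eq.~(\ref{flat}), $\int K_n\,ds/s<0$. Writing $\Delta_S^2$ as $P_0$ plus a remainder between $0$ and $(\gamma-1)P_0$ gives
\begin{equation}
T_n\ge P_0,\qquad U_n\le(\gamma-1)P_0J_n ,
\end{equation}
so $a_n\le(\gamma-1)J_n$. The negative sign of $\int K_n\,ds/s$ also gives $J_n\le\frac12\int|K_n|\,ds/s$, and hence
\begin{equation}\label{envelope}
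nJ_n\le\frac12\int_0^\infty\min\Big\{3v,\frac6{v^2}\Big\}\frac{dv}{v}=\frac94\,2^{1/3}<3 .
\end{equation}
This proves the first statement.

The integrand in Eq.~(\ref{envelope}) controls the contributions of small and large $v$ uniformly in $n$. On the remaining compact range Eq.~(\ref{limit}) applies, and the positive part of the rapidly oscillating sine averages to $1/\pi$. Therefore
\begin{equation}
nJ_n\to\frac1\pi\int_0^\infty\frac{2\,dv}{(1+v^2)^{3/2}}=\frac2\pi .
\end{equation}

To reach this value, take the Gaussian field with
\begin{equation}\label{extremal}
\Delta_S^2=\begin{cases}\gamma P_0,& s>n^{3/4}\ \text{and}\ K_n(s)>0,\\ P_0,&\text{otherwise.}\end{cases}
\end{equation}
By Eq.~(\ref{large}), $T_n\le P_0[1+3(\gamma-1)n^{-1/2}]$. By Eq.~(\ref{small}), the range $s<n^{3/4}$ contributes at most $3n^{-5/4}$ to $J_n$, and by Eq.~(\ref{flat}) the constant part of the spectrum contributes $O(n^{-2})$ to $U_n/P_0$. Hence $nA_n\to2(\gamma-1)/\pi$, which completes the proof. Near $kR\sim n$ the optimal spectrum is a square wave in $k$, with period close to $\pi/R$.

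\subsubsection{Arbitrary spectra}

Without a condition like Eq.~(\ref{class}), a shared field can come arbitrarily close to antisymmetry in a fixed band. Put all the power at $s=m\pi$, with $m$ a large integer. Since $sj_\ell(s)-\sin(s-\ell\pi/2)\to0$, the even multipoles become negligible and $A_n\to1$. Such a field has almost all of its variance at much higher multipoles, and this turns out to be unavoidable.

Let $\sigma^2=\sum_{\ell\ge2}(2\ell+1)C_\ell/4\pi$ be the variance of the sky. {\it For every shared field,}
\begin{equation}\label{free}
|U_n|\le\frac{\kappa_n}{n}\,\sigma^2,\qquad
\lim_{n\to\infty}\kappa_n=\frac{4}{3\sqrt3},
\end{equation}
{\it where $\kappa_n$ is the best constant.} Both sides refer only to the angular spectrum on one sphere.

For the proof, note that $\sigma^2=\int Q\,d\mu$ with $Q=1-j_0^2-3j_1^2$. Since $\mu$ may be concentrated at any one wavenumber, $\kappa_n=n\sup_s|K_n|/Q$. For $s\le3$, $Q\ge5j_2^2$ is bounded below by a positive multiple of $s^4$, so $n|K_n|/Q=O(1/n)$ by Eq.~(\ref{small}). For $s\ge3$,
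\begin{equation}
1\ge Q\ge1-4/s^2-3/s^4>1/2 ,
\end{equation}
so $n|K_n|/Q\le2\min\{3v,6/v^2\}$. Only a compact range of $v$ can therefore matter, and there $Q\to1$ uniformly. By Eq.~(\ref{limit}), $\kappa_n$ tends to the maximum of $2v(1+v^2)^{-3/2}$, which is $4/3\sqrt3$, at $v=1/\sqrt2$.

An asymmetry of order unity thus requires $\sigma^2/T_n$ of order $L^2$ or more. A scale-invariant sky resolved up to $\ell_{\max}$ has only $\sigma^2/T_n\approx\ln\ell_{\max}$.

\subsection{Partly shared fields}

Now let $\Delta$ be any family of maps, and compare it with any shared field $\Phi$ defined in the same ensemble. On an observer's sky, define the inner product
\begin{equation}
(\Delta,\Phi)_n=\frac1{4\pi}\sum_{\ell m}w_\ell\,{\rm Re}\,\langle a^\Delta_{\ell m}a^{\Phi*}_{\ell m}\rangle
\end{equation}
and the correlation $\rho=(\Delta,\Phi)_n/(T_n^\Delta T_n^\Phi)^{1/2}$. Then $\rho^2$ is the fraction of the observer's band power that a multiple of $\Phi$ accounts for.

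{\it If the spectrum of $\Phi$ obeys Eq.~(\ref{class}), the asymmetry of $\Delta$ satisfies}
\begin{equation}\label{main}
\arcsin A_n^\Delta\ \le\ 2\arccos\rho+\arcsin a_n(\gamma).
\end{equation}
{\it The bound is sharp, among homogeneous isotropic Gaussian families, for every $\rho$ for which its right side is at most $\pi/2$.}

The odd and even parts of a sky are orthogonal in this inner product. Write their norms as $\sqrt{T_n}\cos\varphi$ and $\sqrt{T_n}\sin\varphi$, with $0\le\varphi\le\pi/2$, so that $\arcsin A_n=\pi/2-2\varphi$. The Cauchy--Schwarz inequality, applied to each parity separately, gives
\begin{equation}\label{cs}
\rho\le\cos\varphi_\Delta\cos\varphi_\Phi+\sin\varphi_\Delta\sin\varphi_\Phi .
\end{equation}
Thus $|\varphi_\Delta-\varphi_\Phi|\le\arccos\rho$, and Eq.~(\ref{main}) follows from $A_n^\Phi\le a_n$.

The model of Eq.~(\ref{model}) with $\beta=1$ and $0\le\alpha\le\pi/4$ multiplies the odd and even parts of $\Phi$ by the nonnegative numbers $\cos\alpha\pm\sin\alpha$. It therefore gives equality in Eq.~(\ref{cs}). As $\alpha$ increases, $\varphi_\Delta$ passes continuously from $\varphi_\Phi$ to $0$. Choosing $\Phi$ with $A_n^\Phi$ arbitrarily close to $a_n$ proves sharpness. For unrestricted spectra, the inequality holds with $a_n$ replaced by the bound on $A_n^\Phi$ from Eq.~(\ref{free}), whenever that is less than one.

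For large $n$ at fixed $\gamma$, and $\rho\ge1/\sqrt2$, Eq.~(\ref{main}) reduces to
\begin{equation}\label{duality}
A\le2\rho\sqrt{1-\rho^2}.
\end{equation}
This has the same form as the relation between fringe visibility and path information in an interferometer\cite{Englert}. For exact antisymmetry, $\varphi_\Delta=0$, and at any $n\ge12$
\begin{equation}\label{half}
\rho^2\le\frac{1+a_n}{2}\le\frac12+\frac{3(\gamma-1)}{2n}.
\end{equation}
No more than about half the power of an exactly antisymmetric sky can be shared.

\section{Exact symmetries}

\subsection{Antisymmetry on one sphere}

The approach to $A_n=1$ with a single large wavenumber never becomes exact. This can be shown for all three simply connected background geometries, with curvature ${\cal K}=0,\pm1$. {\it If a homogeneous isotropic shared field has $C_2=C_4=0$ at one radius $R$, it has no power at any $\ell\ge2$, unless space is closed and $R$ is $\pi/2$ curvature radii.}

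In Eq.~(\ref{cl}), $j_\ell$ is replaced by the radial function $X_\ell$ of a mode with wavenumber $\nu$. These functions obey\cite{Abbott}
\begin{equation}\label{recurrence}
e_{\ell+1}X_{\ell+1}+e_\ell X_{\ell-1}=(2\ell+1)\,c(R)\,X_\ell ,
\end{equation}
where $e_\ell=(\nu^2-{\cal K}\ell^2)^{1/2}$, and $c(R)$ is $1/R$, $\cot R$ or $\coth R$ in flat, closed or open space. Modes that contain any $\ell\ge2$ have $e_1e_2\ne0$.

Since $\mu$ is positive, $C_2=C_4=0$ forces $X_2=X_4=0$ at $R$ for almost every mode present. If $c(R)\ne0$, Eq.~(\ref{recurrence}) with $\ell=3,2,1$ then gives $X_3=X_1=X_0=0$. But $X_1$ is a nonzero multiple of $dX_0/dR$, and $X_0$ is a nontrivial solution of a second-order linear equation, so they cannot vanish together. This proves the statement. In flat space isotropy is not needed, by Eq.~(\ref{cl}).

The exception is realized. On the unit three-sphere, the points at distance $\pi/2$ from any observer in opposite directions are antipodes $\pm y$. A Gaussian field with $\Phi(-y)=-\Phi(y)$, a condition familiar from elliptic de Sitter space\cite{Parikh}, is therefore odd on that sphere for every observer. Placing last scattering there, at $R\approx3.1c/H_0$, would require $\Omega_K\approx-0.25$, against a measured $0.001\pm0.002$\cite{Planck18}.

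\subsection{Correlation at right angles}

The later proposals\cite{Hogan20,Hogan23,Hogan24} all include the condition that the angular correlation $C_R(\Theta)$ vanishes at $90^\circ$ for every observer and every radius $R$. {\it No shared field in flat space with any power at $\ell\ge2$ has this property, even in the mean.}

The dipole does not contribute at $90^\circ$. With the monopole removed, the addition theorem gives
\begin{equation}
C_R(90^\circ)=\int[j_0(\sqrt2kR)-j_0^2(kR)]\,d\mu .
\end{equation}
Average over $R$ with the normalized weight $(4/\sqrt\pi R_0^3)R^2e^{-R^2/R_0^2}$, for any $R_0$. The bracket is bounded by a multiple of $\min\{(kR)^4,(kR)^{-1}\}$, so the integrals can be exchanged. With $\zeta=k^2R_0^2/2$, its two terms average to $e^{-\zeta}$ and $(1-e^{-2\zeta})/2\zeta$. Hence
\begin{equation}\label{ninety}
\overline{C_R(90^\circ)}=-\int e^{-\zeta}\Big(\frac{\sinh\zeta}{\zeta}-1\Big)d\mu<0
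\end{equation}
whenever $\mu\ne0$.

If the perturbation is instead measured from its value at the observer, the bracket is $j_0(\sqrt2kR)-2j_0(kR)+1$. Its average is $(1-e^{-\zeta/2})^2>0$, and the conclusion is the same. A causal shadow on all scales therefore requires maps that differ between observers by more than a zero point. This argument does not exclude a shadow at one special radius.

\section{Measurement in cosmic surveys}

\subsection{Cosmic microwave background}

\subsubsection{Size of the allowed effect}

Consider the thin-shell Sachs--Wolfe approximation and a band peaked at $L=20$, so that $n=200$. If the spectrum of a shared field varies by up to a factor of two, Eq.~(\ref{sharp}) gives $A_n\le0.015$. The asymptotic formula gives $0.003$.

As an illustration, a mean ratio of even to odd power of $0.7$ in this band means $A_n\approx0.18$. A shared field would need $\gamma>12$. By Eq.~(\ref{duality}), the reflection model produces the same asymmetry from a scale-invariant spectrum with only $0.8\%$ of the band power unshared.

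The natural estimator is Eq.~(\ref{asym}) with measured multipole powers. For an isotropic Gaussian full sky, the estimate of $U_n$ has variance $2\sum(2\ell+1)w_\ell^2(C_\ell/4\pi)^2$. For a scale-invariant spectrum this is asymptotic to $T_n^2/2n$, so the scatter in $A_n$ is $1/L$. The largest mean signal from a shared field of bounded contrast is smaller than this by a factor of order $L$. The bounds concern ensemble means, and do not forbid a chance asymmetry in one sky.

This quadratic estimator replaces the cubic ones of ref.~\cite{Hogan19}. Those weight the product $\tilde\Delta(\vec k_1)\tilde\Delta(\vec k_2)\tilde\Delta(\vec k_3)$ by an odd function of $\vec k_1\cdot(\vec k_2\times\vec k_3)$. Exchange of two wave vectors reverses the weight and preserves the product, so the sum over all triplets is zero for any field. With any ordering convention the mean still vanishes for Eq.~(\ref{model}), which is Gaussian, even when the antisymmetry is exact.

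\subsubsection{Radiation transport}

In linear theory, $j_\ell(kR)$ in Eq.~(\ref{cl}) is replaced for temperature by a line-of-sight integral $\int S(k,r)j_\ell(kr)\,dr$\cite{SZ}. The Appendix shows that the bounds $3s/n^2$ and $6n/s^2$ also hold for the cross term between two radii, with $s=k\sqrt{rr'}$. For any source with $|S(k,r)|\le\bar S(r)$, the integral in Eq.~(\ref{envelope}) then gives
\begin{equation}
|U_n|\le\frac6n\,\sup_k\Delta_S^2\,\Big(\int\bar S\,dr\Big)^2 .
\end{equation}
The $L^{-2}$ law thus extends to such sources. The sharp constants above refer to a single sphere, and have not been evaluated for the $\Lambda$CDM transfer functions.

Linear transport commutes with reflection through the observer. For constant $\alpha$, the factor in Eq.~(\ref{modelcl}) therefore multiplies the $TT$, $TE$ and $EE$ spectra at all $\ell$. Contrary to the expectation in ref.~\cite{Hogan19}, acoustic waves do not erase it. An effect confined to $\ell\lesssim30$ requires $\alpha$ to fall with $k$.

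\subsection{Three-dimensional surveys}

In a volume there is also a local bound, which compares each observer only with its neighbors and needs no common field. Let $F(\vec x,\vec r)=\Delta_{\vec x}(\vec x+\vec r)$ be a homogeneous family, smoothed so that it is twice differentiable in mean square. Define
\begin{equation}
\vec g=\nabla_rF,\qquad \vec h=\nabla_xF,\qquad \vec D=\vec h-\vec g .
\end{equation}
Here $\vec g$ is the gradient of one observer's map. The vector $\vec D$ is the rate at which the value assigned to a fixed world line changes when the observer is displaced.

Let $\chi(\vec r)$ be a smooth, even survey window of compact support. Use the inner product $(\vec g,\vec h)=\int\chi^2\langle\vec g\cdot\vec h\rangle\,d^3r$, and write $P\vec g(\vec r)=\vec g(-\vec r)$. Define
\begin{gather}
A_\nabla=\frac{(\vec g,P\vec g)}{\|\vec g\|^2},\qquad
\Gamma=\frac{\|\vec D\|}{\|\vec g\|},\\
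\epsilon^2=\|\vec g\|^{-2}\int|\nabla\chi|^2\langle F^2\rangle\,d^3r .
\end{gather}
The odd part of $F$ has an even gradient, so $A_\nabla$ is the fractional odd excess of gradient power. The number $\Gamma$ measures disagreement between neighbors. For a map filtered near wavenumber $k$ in a survey of size $R_S$, the edge term $\epsilon$ is of order $1/kR_S$.

{\it For every such family,}
\begin{equation}\label{local}
|A_\nabla|\le\Gamma+\epsilon(1+\Gamma),
\end{equation}
{\it and equality is approached in large surveys for every value of $A_\nabla$ between $0$ and $1$.}

To derive this, let $\vec B(\vec r)=\langle\vec h(\vec r)F(-\vec r)\rangle$. By homogeneity, $\langle\vec g(\vec r)F(-\vec r)\rangle$ does not depend on $\vec x$. Its vanishing divergence in $\vec x$, together with $\nabla_r\cdot\vec h=\nabla_x\cdot\vec g$, gives
\begin{equation}
\nabla_r\cdot\vec B=-\langle\vec g(\vec r)\cdot\vec h(-\vec r)\rangle-\langle\vec h(\vec r)\cdot\vec g(-\vec r)\rangle .
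\end{equation}
Multiplying by $\chi^2$ and integrating by parts,
\begin{equation}
(\vec h,P\vec g)=\int\chi\,\nabla\chi\cdot\vec B\,d^3r .
\end{equation}
By Cauchy--Schwarz, the right side has modulus at most $\epsilon\|\vec h\|\|\vec g\|\le\epsilon(1+\Gamma)\|\vec g\|^2$. Also $|(\vec D,P\vec g)|\le\Gamma\|\vec g\|^2$. Since $\vec g=\vec h-\vec D$, Eq.~(\ref{local}) follows.

For equality, use Eq.~(\ref{model}) with a smooth $\Phi$ whose correlations decay at large separation. With $\vec f_\pm=(\nabla\Phi)(\beta\vec x\pm\vec r)$,
\begin{align}
\vec g&=\cos\alpha\,\vec f_++\sin\alpha\,\vec f_-,\\
\vec D&=-(1-\beta)\cos\alpha\,\vec f_+-(1+\beta)\sin\alpha\,\vec f_- .
\end{align}
As the window is enlarged, $\epsilon\to0$ and the correlation of $\vec f_+$ with $\vec f_-$ becomes negligible. Then $A_\nabla\to\sin2\alpha$ and
\begin{equation}
\Gamma^2\to(\beta-\cos2\alpha)^2+\sin^22\alpha .
\end{equation}
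The choice $\beta=\cos2\alpha$ saturates the bound.

A filtered shared field has $\Gamma=0$, so its mean asymmetry is at most the edge term, whatever its spectrum or phase correlations.

\section{Summary}

Exact directional antisymmetry around every observer is compatible with homogeneity, isotropy, Gaussian statistics and any power spectrum, as Eq.~(\ref{model}) shows by construction. In flat space it is not compatible with a single classical curvature field, and neither is a causal shadow on all scales.

A shared field whose spectrum varies within a factor $\gamma$ has a mean odd excess of at most $6(\gamma-1)/L^2$ in the band around $L$, and the best asymptotic coefficient is $4/\pi$ in place of $6$. Any larger excess requires maps that depend on the observer. The least dependence needed is given by Eq.~(\ref{main}) on a sphere and by Eq.~(\ref{local}) in a volume, and the reflection model reaches both limits.

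Whether a quantum theory of the horizon produces such maps remains open. A theory that does so will also have to explain how two observers reconcile their records when they meet.

\section*{Appendix}

The standard properties of Bessel and Legendre functions used here can be found in ref.~\cite{DLMF}.

\subsection*{Sums over the band}

Let $p_\ell(t)=P_\ell(1-2t)$ and $\lambda=\ell(\ell+1)$. Rodrigues' formula gives
\begin{equation}\label{moment}
n\int_0^1t^{n-1}p_\ell\,dt=(-1)^\ell b_\ell ,
\end{equation}
or equivalently $nt^{n-1}=\sum(-1)^\ell(2\ell+1)b_\ell\,p_\ell(t)$. The value and derivative of this expansion at $t=1$ are
\begin{equation}
\sum(2\ell+1)b_\ell=n,\quad\sum(2\ell+1)\lambda b_\ell=n(n-1).
\end{equation}
At $t=0$ they show that both sums vanish when $(-1)^\ell$ is inserted. Removing the $\ell=0$ terms,
\begin{align}
\sum_{\ell\ge1}(2\ell+1)(\lambda-2)b_\ell&=(n-1)(n-2),\\
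\sum_{\ell\ge1}(-1)^\ell(2\ell+1)(\lambda-2)b_\ell&=2 .
\end{align}
Since $w_\ell=2\lambda(\lambda-2)b_\ell/(n-1)(n-2)$, these give Eq.~(\ref{flat}).

\subsection*{Integral form of the response}

Insert the identity $[t^2(1-t)^2p_\ell'']''=\lambda(\lambda-2)p_\ell$ in Eq.~(\ref{moment}) and integrate by parts twice. The result is
\begin{equation}\label{wint}
(-1)^\ell w_\ell=2n\int_0^1t^{n-1}(1-t)^2p_\ell''\,dt .
\end{equation}
The addition theorem reads
\begin{equation}\label{addition}
\sum_\ell(2\ell+1)j_\ell(s_1)j_\ell(s_2)p_\ell(t)=j_0(z),
\end{equation}
with $z^2=(s_1-s_2)^2+4s^2t$ and $s=\sqrt{s_1s_2}$. Two $t$ derivatives of the right side give $4s^4j_2(z)/z^2$. Let $K_n(s_1,s_2)$ denote $K_n$ with $j_\ell^2$ replaced by $j_\ell(s_1)j_\ell(s_2)$. Then
\begin{equation}\label{kint}
K_n(s_1,s_2)=-8ns^4\int_0^1t^{n-1}(1-t)^2\frac{j_2(z)}{z^2}\,dt .
\end{equation}

\subsection*{Bounds at small wavenumber}

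The inequality $|j_2|\le z^2/15$ in Eq.~(\ref{kint}) gives $|K_n|\le16s^4/[15(n+1)(n+2)]$.

Also $z|j_2(z)|\le1.3$ for all $z$. For $z\le2.66$ this follows from the same inequality, and for larger $z$ from $z^2(j_2^2+y_2^2)=1+3/z^2+9/z^4$. Using $z\ge2s\sqrt t$,
\begin{equation}
|K_n|\le\frac{2.6\,ns}{(n-\frac32)(n^2-\frac14)}\le\frac{3s}{n^2}
\end{equation}
for $n\ge12$. This proves Eq.~(\ref{small}), for equal or unequal radii.

\subsection*{Bound at large wavenumber}

Replace $t$ by $1-t$ in Eq.~(\ref{wint}) and integrate by parts twice. Then $w_\ell=\int_0^1Wp_\ell\,dt$, where
\begin{equation}
W=2n[t^2(1-t)^{n-1}]''=2n(1-t)^{n-3}q(u),
\end{equation}
with $u=nt$ and $q=2-4u+(1+1/n)u^2$. By Eq.~(\ref{addition}) and one more integration by parts,
\begin{align}
G_n(s)&=\int_0^1W\,j_0(2s\sqrt t)\,dt\nonumber\\
&=-\frac1{s^2}\int_0^1\sin^2(s\sqrt t)\,W'\,dt .
\end{align}
Thus $s^2G_n$ is at most the total decrease of $W$ on $[0,1]$.

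The quadratic $q$ has one zero in $0<u<2$ and one in $2<u<n$, and $W'$ is $(1-t)^{n-4}$ times a quadratic. Hence $W/2n$ falls from $2$ to a single negative minimum, rises to a single positive maximum at some $u>2$, and falls to zero. For $n\ge12$, $(1-t)^{n-3}\le e^{-3u/4}$. The depth of the minimum and the height of the maximum are therefore bounded by
\begin{align}
\max_{u\ge0}\,(4u-2-u^2)e^{-3u/4}&<0.6,\\
\max_{u\ge2}\,(2-4u+\tfrac{13}{12}u^2)e^{-3u/4}&<0.3 .
\end{align}
These maxima lie at roots of quadratics, $u\approx1.39$ and $u\approx5.01$, where the values are $0.57$ and $0.21$. The total decrease of $W$ is less than $2n(2+0.6+0.3)<6n$, which proves Eq.~(\ref{large}). For unequal radii, Cauchy--Schwarz gives $|K_n(s_1,s_2)|\le[G_n(s_1)G_n(s_2)]^{1/2}\le6n/s^2$.

\subsection*{Limiting form}

Set $s_1=s_2=nv$ and $t=1-u/n$ in Eq.~(\ref{kint}), so that $z=2nv\sqrt{1-u/n}$. Then
\begin{equation}
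nK_n=-v\int_0^nu^2(1-u/n)^{n-5/2}\,zj_2(z)\,du .
\end{equation}
The integrand is bounded in modulus by $1.3\,u^2e^{-u/2}$. For bounded $u$, and $v$ in a compact subset of $(0,\infty)$, we have $z=2s-vu+O(1/n)$ and $zj_2(z)=-\sin z+O(1/n)$. Therefore, uniformly in such $v$,
\begin{align}
nK_n&=v\int_0^\infty u^2e^{-u}\sin(2s-vu)\,du+o(1)\nonumber\\
&=2v\,{\rm Im}\,\frac{e^{2is}}{(1+iv)^3}+o(1),
\end{align}
which is Eq.~(\ref{limit}).

\end{document}
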